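\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Child}{\mathsf{Child}}
\newcommand{\Collar}{\mathsf{Collar}}
\numberwithin{equation}{section}

\begin{document}

\title[Rectifiable measures with prescribed gauge]{Rectifiable measures in Ahlfors regular spaces: a short proof by prescribing a gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

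\begin{abstract}
Badger recently proved that a complete Ahlfors $q$-regular metric space with $q>m-1$ carries $m$-rectifiable, purely $(m-1)$-unrectifiable measures of any Hausdorff and packing dimensions $0\leq s_H\leq s_P\leq q$ with $m-1\leq s_P\leq m$, which can be taken doubling when $s_H>0$. We give a short proof of the whole theorem, with one construction for all values of the parameters. Mass is distributed down Christ's cubes by a feedback rule: a cube that is heavier than a given gauge spreads its mass evenly, and every other cube concentrates its mass. The masses of typical balls then match the gauge up to a logarithmic factor. The Lipschitz maps come from two explicit series.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Garnett, Killip, and Schul \cite{GKS} discovered that a doubling measure on $\RR^n$ can give positive mass to a rectifiable curve. Badger and Schul \cite{BS4} extended this phenomenon to Lipschitz images of any dimension and to Ahlfors regular spaces, with control on the dimensions of the measure. Their work left the endpoint dimensions open, and these were settled by Badger \cite{Badger} in the theorem below.

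We write $|x-y|$ for distance and $B(x,r)$ for a closed ball. A metric space $\XX$ of positive diameter is \emph{Ahlfors $q$-regular} if some Borel measure $\nu$ and constants $C_\nu>0$, $D_\nu\geq1$ satisfy
\begin{equation}\label{AR}
 C_\nu r^q\leq\nu(B(x,r))\leq C_\nu D_\nu r^q\quad\text{for all }x\in\XX\text{ and }0<r\leq\diam\XX.
\end{equation}
A measure $\mu$ is \emph{doubling} with constant $D$ if $\mu(B(x,2r))\leq D\mu(B(x,r))$ for all $x\in\XX$ and $r>0$.

\begin{theorem}[{\cite[Theorem 1.3]{Badger}}]\label{t:main}
Suppose that $\XX$ is a complete Ahlfors $q$-regular metric space, $m\geq1$ is an integer, $q>m-1$, $0\leq s_H\leq s_P\leq q$, and $m-1\leq s_P\leq m$. Then some Radon measure $\mu$ on $\XX$ has all of the following properties.
\begin{enumerate}
\item Every ball has positive and finite measure.
\item At $\mu$-a.e.~$x\in\XX$,
\[
 \liminf_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s_H\quad\text{and}\quad\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s_P.
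\]
\item $\mu$ is purely $(m-1)$-unrectifiable: $\mu(f(E))=0$ for every Lipschitz map $f:E\subset\RR^{m-1}\to\XX$.
\item $\mu$ is $m$-rectifiable: $\mu(\XX\setminus\bigcup_if_i(E_i))=0$ for some countable family of Lipschitz maps $f_i:E_i\subset\RR^m\to\XX$.
\item If $s_H>0$, then $\mu$ is doubling with a constant that depends only on $s_H$ and $\XX$.
\end{enumerate}
\end{theorem}

The range $s_H>0$, $m-1<s_P<\min\{m,q\}$ is due to Badger and Schul \cite{BS4}. Both papers prescribe the entropy of the measure in every cube and recover its dimensions from the law of large numbers. To reach the endpoints, \cite{Badger} uses cubes with variable scaling, intermediate levels, three kinds of weights, and a division into ten cases. Rectifiability is obtained there from a theorem of Balka and Keleti \cite{BK} and from the square packing construction of \cite{BS4}.

In this paper, we prove Theorem \ref{t:main} without these tools and without cases. Apart from textbook facts, the only result that we quote is the existence of Christ's cubes \cite{Christ}. Rather than entropies, we prescribe the masses of balls.

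\begin{theorem}[prescribed gauge]\label{t:gauge}
Let $\XX$ be a complete Ahlfors $q$-regular metric space with $q>0$. There is $p<\infty$, depending only on $\XX$, with the following property. Suppose that $\phi:(0,1]\to(0,1]$ is strictly increasing, $\phi(1)=1$, and $r^{-q}\phi(r)$ is nonincreasing. Then there are a Radon measure $\mu$ on $\XX$, positive and finite on every ball, and a constant $C<\infty$ such that
\begin{align}
 \mu(B(x,r))&\leq C\phi(r)&&\text{for all $x\in\XX$ and $0<r\leq1$,}\label{upper}\\
 \mu(B(x,r))&\geq\frac{\phi(r)}{\log^p(1/r)}&&\text{for $\mu$-a.e.~$x\in\XX$ and all $0<r<r_0(x)$,}\label{lower}
\end{align}
where $r_0(x)>0$. If $r^{-s}\phi(r)$ is nondecreasing for some $s>0$, then $\mu$ can be chosen to be doubling with a constant that depends only on $s$ and $\XX$.
\end{theorem}

We combine this with a test for rectifiability that applies in dimension exactly $m$.

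\begin{theorem}[rectifiability criterion]\label{t:rect}
Let $m\geq1$ be an integer, and let $\mu$ be a Borel measure on a metric space $\XX$ that is finite on bounded sets. Then
\[
 A:=\left\{x\in\XX:\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{r^m\log^{2m+2}(1/r)}>0\right\}
\]
is covered by countably many Lipschitz images of subsets of $[0,1]^m$.
\end{theorem}

Together, the two theorems give more than Theorem \ref{t:main} asks for.

\begin{example}
Let $q\geq m$, put $\gamma:=p+2m+2$, and take $\phi(r):=r^m(1+\frac1{2\gamma}\log\frac1r)^\gamma$. Since $m-\frac12\leq r\phi'(r)/\phi(r)\leq m$, Theorem \ref{t:gauge} applies with $s=\frac12$. By Theorem \ref{t:rect}, the resulting doubling measure is $m$-rectifiable, although $\mu(B(x,r))\leq Cr^m\log^\gamma(e/r)$ for \emph{every} $x\in\XX$ and $0<r\leq1$.
\end{example}

The introduction of \cite{Badger} singles out three challenges. We meet them as follows.

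\emph{Challenge 1: $s_P=q$.} At a fixed scaling ratio, a cube is not guaranteed enough children to realize entropy close to $q$. We never try to realize a given entropy. A cube that is heavy relative to $\phi$ divides its mass in proportion to $\nu$, so that its density relative to $\nu$ is inherited with no loss at all. A light cube passes most of its mass to one child. The first rule keeps the mass from rising above the gauge, and the second pulls it back up toward the gauge. When $s>0$, the two rules agree near the boundary of the cube, which is why neighbors may use different rules without harming the doubling property.

\emph{Challenge 2: $s_P=m$.} The loss in \eqref{lower} is only logarithmic. Thus, Theorem \ref{t:rect} applies to any gauge that exceeds $r^m\exp(c\sqrt{\log(1/r)})$ for some $c>0$ and all small $r$.

\emph{Challenge 3: $s_P=m-1$.} The bound \eqref{upper} holds for every ball, so there are no upward fluctuations to control. If $\liminf_{r\downarrow0}\phi(r)/r^{m-1}=0$, then pure unrectifiability follows by covering.

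The paper proceeds as follows. We prove Theorem \ref{t:rect} in \S\ref{s:rect}, recall Christ's cubes in \S\ref{s:cubes}, and prove Theorem \ref{t:gauge} in \S\ref{s:gauge}. In \S\ref{s:dim}, we write down a gauge and deduce Theorem \ref{t:main}.

\subsection*{Sources of the ideas} Concentrating mass on one child, and proving doubling by comparing two chains of ancestors, are devices from \cite[\S3]{KRS}, \cite[\S5]{BS4}, and \cite[\S5]{Badger}. Altering the density only away from the boundary of each cube appears in Ojala \cite{Ojala} and is in the spirit of Kahane \cite{Kahane}. Capping the mass of each cube by a gauge recalls Frostman's lemma, and Lemma \ref{l:drift} is a drift inequality of a kind familiar in probability; see \cite{Hajek}. The ordered tree of nets in Lemma \ref{l:param} is that of Balka and Keleti \cite[\S3]{BK}, who pass through an interval as in \cite{KMZ}. Splitting binary digits among coordinates goes back to the classical space-filling curves. Density tests related to Theorem \ref{t:rect}, for curves and H\"older curves in $\RR^n$, appear in \cite{BS2,BV}. Finally, the idea of approaching $m$ slowly from below and $m-1$ slowly from above, used in Lemma \ref{l:profile}, is Badger's \cite[\S\S6--7]{Badger}.

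\section{Lower density and rectifiability}\label{s:rect}

\begin{lemma}[parameterization]\label{l:param}
Let $K$ be a nonempty metric space, let $m\geq1$ be an integer, and let $M\geq1$. Suppose that for every $k\geq1$ there is a set $S_k\subset K$ such that the balls $B(z,2^{-k})$, $z\in S_k$, cover $K$ and
\[
 \#S_k\leq M\,2^{km}k^{-2m-2}.
\]
Then $K$ is the image of a subset of $[0,1]^m$ under a Lipschitz map.
\end{lemma}

\begin{proof}
We construct maps $F:K\to[0,1)$ and $G:[0,1)\to[0,1]^m$ such that $G\circ F$ shrinks distances by at most a constant factor.

\emph{1. The map $F$.} Give each point of $S_{k+1}$ a parent in $S_k$ at distance at most $2^{-k}$. Number each $S_k$ from $0$ to $\#S_k-1$, inductively, so that children of an earlier parent precede children of a later one. For $x\in K$, the finite sets $S_k\cap B(x,2^{1-k})$ are nonempty, and taking parents maps each of them into the previous one. By K\"onig's lemma, we can choose points $x_k\in S_k\cap B(x,2^{1-k})$ such that $x_k$ is the parent of $x_{k+1}$ for all $k$. Let $n_k(x)$ be the number of $x_k$, and put
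\[
 F(x):=\sum_{k=1}^\infty\frac{n_k(x)}{2k^2\,\#S_k}\in[0,1).
\]
If $n_k(x)<n_k(y)$, then the same strict inequality holds at all later indices. Hence the nonzero terms in the series for $F(x)-F(y)$ all have the same sign. Since $|x-y|>2^{2-k}$ forces $x_k\neq y_k$,
\begin{equation}\label{F-sep}
 |F(x)-F(y)|\geq\frac1{2k^2\,\#S_k}\geq\frac{(k^22^{-k})^m}{2M}\quad\text{whenever }|x-y|>2^{2-k}.
\end{equation}

\emph{2. The map $G$.} Cut the binary expansion of $t\in[0,1)$, taken not to end in a string of ones, into consecutive blocks $e_1(t),e_2(t),\ldots\in\{0,1\}^m$, and put
\[
 G(t):=\sum_{j=1}^\infty\frac{2^{-j}}j\,e_j(t)\in[0,1]^m.
\]
Let $t\neq t'$, and let $j$ be the first index with $e_j(t)\neq e_j(t')$. Looking at a coordinate in which these two blocks differ, we find that
\begin{equation}\label{G-sep}
 |G(t)-G(t')|\geq\frac{2^{-j}}j-\frac{2^{-j}}{j+1}\geq\frac{2^{-j}}{2j^2},\quad\text{while}\quad|t-t'|\leq2^{-m(j-1)}.
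\end{equation}

\emph{3. The composition.} Let $x\neq y$ in $K$, and let $k\geq1$ be least with $|x-y|>2^{2-k}$. Then $|x-y|\leq(8+2\diam K)2^{-k}$, and $\diam K<\infty$ because $S_1$ is finite. Let $j$ be as in \eqref{G-sep} for $t=F(x)$ and $t'=F(y)$. Comparing \eqref{F-sep} with the second inequality in \eqref{G-sep} gives $2^{-j}\geq k^22^{-k}/(4M)$. In particular, $j\leq k+\log_2(4M)\leq k\log_2(8M)$. Therefore,
\[
 |G(F(x))-G(F(y))|\geq\frac{2^{-j}}{2j^2}\geq\frac{2^{-k}}{8M(\log_2 8M)^2}\geq c\,|x-y|,
\]
where $c>0$ does not depend on $x$ and $y$. Thus, $G\circ F$ is injective, and its inverse is a Lipschitz map from $G(F(K))$ onto $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rect}]
Fix $o\in\XX$. Every point of $A$ belongs to one of the sets
\[
 K_n:=\{x\in B(o,n):\mu(B(x,2^{-k-1}))\geq n^{-1}2^{-km}k^{2m+2}\text{ for all }k\geq1\},\quad n=1,2,\dots.
\]
If $S\subset K_n$ has mutual distances greater than $2^{-k}$, then the balls $B(z,2^{-k-1})$, $z\in S$, are disjoint and lie in $B(o,n+1)$. Hence $\#S\leq n\,\mu(B(o,n+1))\,2^{km}k^{-2m-2}$. Taking $S_k$ to be a maximal such set, we may apply Lemma \ref{l:param} to each nonempty $K_n$.
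\end{proof}

\section{Metric cubes with small boundaries}\label{s:cubes}

From now on, $\XX$ is complete and Ahlfors $q$-regular with $q>0$, and $\nu$ is a fixed measure satisfying \eqref{AR}. The upper bound in \eqref{AR} persists for all $r>0$, and consequently
\begin{equation}\label{nu-doubling}
 \nu(B(x,6r))\leq6^qD_\nu\,\nu(B(x,r))\quad\text{for all }x\in\XX\text{ and }r>0.
\end{equation}
Closed balls in $\XX$ are compact, so a Borel measure that is finite on balls is Radon. We write $\dist$ for the infimum of distances between two sets, which is $\infty$ if one set is empty. Since $\nu$ is doubling, the following classical theorem applies; a detailed exposition is in \cite[\S3]{Korvenpaa}.

\begin{theorem}[Christ {\cite[Theorem 11]{Christ}}]\label{t:christ}
There are constants $0<\delta<1$ and $a_0,\eta,C_1,C_2>0$ and countable families $\mathcal D_j$, $j\in\ZZ$, each consisting of pairwise disjoint open subsets of $\XX$, with the following properties for all $j\in\ZZ$ and $Q\in\mathcal D_j$.
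\begin{enumerate}
\item covering: $\nu(\XX\setminus\bigcup\mathcal D_j)=0$;
\item nesting: $Q$ is contained in a member of $\mathcal D_{j-1}$;
\item size: $Q$ contains an open ball of radius $a_0\delta^j$, and $\diam Q\leq C_1\delta^j$;
\item small boundary: $\nu\{x\in Q:\dist(x,\XX\setminus\overline Q)\leq t\delta^j\}\leq C_2t^\eta\nu(Q)$ for all $t>0$.
\end{enumerate}
\end{theorem}

Fix such a system and an integer $j_0$ with $C_1\delta^{j_0}\leq1$. We keep only every $N$-th generation, where $N\geq1$ will be chosen shortly. Put $b:=\delta^{-N}$ and $\Delta_k:=\mathcal D_{j_0+Nk}$ for all $k\geq0$. The members of $\Delta_k$ are the \emph{cubes} of generation $k$, and cubes of different generations are regarded as distinct. For $Q\in\Delta_k$, put
\begin{align*}
 \Child(Q)&:=\{R\in\Delta_{k+1}:R\subset Q\},\\
 \Collar(Q)&:=\{R\in\Child(Q):\dist(R,\XX\setminus\overline Q)\leq5b^{-k-1}\},
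\end{align*}
and for $R\in\Child(Q)$, put $u(R):=\nu(R)/\nu(Q)$. By covering and nesting, these proportions sum to $1$.

\begin{lemma}[size of cubes]\label{l:cubes}
There is $C_0\geq1$, independent of $N$, such that for all $k\geq0$ and $Q\in\Delta_k$,
\begin{equation}\label{size}
 \diam Q\leq b^{-k},\qquad C_0^{-1}b^{-kq}\leq\nu(Q)\leq C_0b^{-kq},
\end{equation}
\begin{equation}\label{proportions}
 u(R)\geq C_0^{-2}b^{-q}\ \text{ for all }R\in\Child(Q),\qquad\sum_{R\in\Collar(Q)}u(R)\leq C_0b^{-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
The size property and \eqref{AR} give \eqref{size}, which implies the first half of \eqref{proportions}. Every point of a cube in $\Collar(Q)$ is within distance $6b^{-k-1}$ of $\XX\setminus\overline Q$. Hence the second half is the small boundary property with $t=6\delta^{-j_0}/b$.
\end{proof}

In particular, every cube has finitely many children.

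\section{Measures with prescribed gauge}\label{s:gauge}

In this section, we prove Theorem \ref{t:gauge} with $p:=1+3/\theta$, where $\theta:=\min\{1/2,\eta/q\}$.

\begin{convention}[choice of constants]\label{conv}
Choose $N$ so large that $b\geq3$ and $b^\eta>C_0$. If we are given $s>0$ such that $r^{-s}\phi(r)$ is nondecreasing, require in addition that $b^{s\theta}\geq1+2C_0^2$. This choice depends only on $\XX$ and $s$. For $k\geq0$, put $\phi_k:=\phi(b^{-k})$, and let $\kappa_k$ be the largest number in $(0,1]$ with
\begin{equation}\label{kappa}
 1+2C_0^2\sqrt{\kappa_k}\leq(\phi_k/\phi_{k+1})^\theta.
\end{equation}
This number exists because $\phi$ is strictly increasing. When $s>0$ is given, we have $\phi_k/\phi_{k+1}\geq b^s$, and so $\kappa_k=1$ for all $k$.
\end{convention}

\subsection{Construction}

Since $C_0b^{-\eta}<1$, \eqref{proportions} allows us to select for every cube $Q$ a child $Q^*\notin\Collar(Q)$.

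\begin{definition}[feedback rule]\label{d:rule}
We define the \emph{mass} $w(Q)>0$ of each cube recursively, starting from $w(Q):=\nu(Q)$ for $Q\in\Delta_0$. Call $Q\in\Delta_k$ \emph{heavy} if $w(Q)>\phi_k$ and \emph{light} otherwise. For $R\in\Child(Q)$, put
\[
 w(R):=\lambda(R)\,u(R)\,w(Q),
\]
where the \emph{factor} $\lambda(R)$ is as follows. If $Q$ is heavy, then $\lambda(R):=1$. If $Q$ is light, then
\[
 \lambda(R):=\begin{cases}\kappa_k,&R\in\Collar(Q),\\ \kappa_kb^{-q},&R\notin\Collar(Q)\text{ and }R\neq Q^*,\end{cases}
\]
and $\lambda(Q^*)\geq1$ is determined by $\sum_{R\in\Child(Q)}\lambda(R)u(R)=1$.
\end{definition}

In either case, the masses of the children of $Q$ sum to $w(Q)$. The \emph{density} $\rho(Q):=w(Q)/\nu(Q)$ equals $1$ on $\Delta_0$ and satisfies $\rho(R)=\lambda(R)\rho(Q)$ for $R\in\Child(Q)$.

Let $\Omega$ be the set of chains $(Q_k)_{k\geq0}$ with $Q_0\in\Delta_0$ and $Q_{k+1}\in\Child(Q_k)$, with the product topology. Kolmogorov's extension theorem, applied to each of the countably many choices of $Q_0$, gives a Borel measure $\PP$ on $\Omega$ such that the chains through any cube $Q$ have measure $w(Q)$. Since $\XX$ is complete, each chain determines a single point of $\bigcap_k\overline{Q_k}$, and the resulting map $\pi:\Omega\to\XX$ is continuous. We define $\mu(E):=\PP(\pi^{-1}(E))$. For every Borel set $E\subset\XX$ and every $k\geq0$, it follows that
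\begin{equation}\label{sandwich}
 \sum_{Q\in\Delta_k,\ \overline Q\subset E}w(Q)\ \leq\ \mu(E)\ \leq\sum_{Q\in\Delta_k,\ \overline Q\cap E\neq\emptyset}w(Q).
\end{equation}
Taking $k=0$ shows that $\mu(B(x,r))\leq\nu(B(x,r+1))<\infty$. When $b^{-k}\leq r/2$, some cube in $\Delta_k$ meets $B(x,r/2)$, and its closure lies in $B(x,r)$. Hence $\mu(B(x,r))>0$. Thus, $\mu$ is a Radon measure that is positive and finite on every ball.

\subsection{Upper and lower bounds}

\begin{lemma}[upper bound]\label{l:upper}
The measure $\mu$ satisfies \eqref{upper}.
\end{lemma}

\begin{proof}
We claim that $\rho(Q)\leq C_0b^{(k+1)q}\phi_k$ for all $Q\in\Delta_k$. The right side is at least $1$ when $k=0$, and it is nondecreasing in $k$ because $r^{-q}\phi(r)$ is nonincreasing. Suppose that $Q\in\Delta_k$ satisfies the claim, and let $R\in\Child(Q)$. If $Q$ is heavy, then $\rho(R)=\rho(Q)$. If $Q$ is light, then $\rho(R)\leq\phi_k/\nu(R)\leq C_0b^{(k+1)q}\phi_k$ by \eqref{size}. In both cases, $R$ satisfies the claim, which therefore holds by induction.

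Given $0<r\leq1$, choose $k\geq0$ with $b^{-k}\leq r<b^{1-k}$. The cubes in $\Delta_k$ whose closures meet $B(x,r)$ lie in $B(x,2r)$. By \eqref{sandwich},
\[
 \mu(B(x,r))\leq C_0b^{(k+1)q}\phi_k\,\nu(B(x,2r))\leq C_0C_\nu D_\nu(2b^2)^q\phi(r).\qedhere
\]
\end{proof}

For the lower bound, we track the quantity
\[
 V(Q):=\left(\frac{\phi_k}{w(Q)}\right)^\theta w(Q)\quad\text{for }Q\in\Delta_k,
\]
which is much larger than $w(Q)$ exactly when the mass of $Q$ is far below the gauge.

\begin{lemma}[drift]\label{l:drift}
Every cube $Q$ satisfies $\sum_{R\in\Child(Q)}V(R)\leq V(Q)+C_0b^{q\theta}w(Q)$.
\end{lemma}

\begin{proof}
Let $Q\in\Delta_k$. By \eqref{proportions} and $2\theta\leq1$, every child $R$ of $Q$ satisfies $u(R)^{-\theta}\leq C_0b^{q\theta}$.

If $Q$ is heavy, then $w(R)=u(R)w(Q)\geq u(R)\phi_{k+1}$. Hence $V(R)\leq C_0b^{q\theta}w(R)$, and we sum over $R$.

If $Q$ is light, then \eqref{proportions} and $\kappa_k^{1-\theta}\leq\sqrt{\kappa_k}$ give
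\begin{align*}
 \sum_{R\in\Child(Q)\setminus\{Q^*\}}\big(\lambda(R)u(R)\big)^{1-\theta}
 &\leq C_0b^{q\theta}\sum_{R\in\Child(Q)\setminus\{Q^*\}}\lambda(R)^{1-\theta}u(R)\\
 &\leq C_0b^{q\theta}\sqrt{\kappa_k}\,\big(C_0b^{-\eta}+b^{-q(1-\theta)}\big)\leq2C_0^2\sqrt{\kappa_k},
\end{align*}
where the last step uses $q\theta\leq\eta$ and $\theta\leq1-\theta$. The omitted term, with $R=Q^*$, is at most $1$. Therefore, by \eqref{kappa},
\[
 \sum_{R\in\Child(Q)}V(R)=\left(\frac{\phi_{k+1}}{\phi_k}\right)^\theta V(Q)\sum_{R\in\Child(Q)}\big(\lambda(R)u(R)\big)^{1-\theta}\leq V(Q).\qedhere
\]
\end{proof}

\begin{lemma}[lower bound]\label{l:lower}
The measure $\mu$ satisfies \eqref{lower}.
\end{lemma}

\begin{proof}
Fix $Q_0\in\Delta_0$, and let $Z_k$ be the sum of $V(Q)$ over the cubes $Q\in\Delta_k$ contained in $Q_0$. By Lemma \ref{l:drift}, $Z_k\leq V(Q_0)+kC_0b^{q\theta}w(Q_0)$. For $k\geq1$, a cube $Q\in\Delta_k$ with $w(Q)<k^{-3/\theta}\phi_k$ satisfies $w(Q)\leq k^{-3}V(Q)$. Hence the total mass of such cubes in $Q_0$ is at most $k^{-3}Z_k=O(k^{-2})$. By the Borel--Cantelli lemma and the countability of $\Delta_0$, $\PP$-almost every chain satisfies $w(Q_k)\geq k^{-3/\theta}\phi_k$ for all large $k$.

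If $x$ is the point determined by a chain, then $\overline{Q_k}\subset B(x,b^{-k})$. By \eqref{sandwich}, $\mu$-a.e.~$x$ therefore satisfies
\[
 \mu(B(x,b^{-k}))\geq k^{-3/\theta}\phi_k\quad\text{for all large }k.
\]
(This condition defines a Borel set, since the left side is upper semicontinuous in $x$.) Finally, if $k\geq1$ and $b^{-k}\leq r<b^{1-k}$, then $\phi_k\geq b^{-q}\phi(r)$ and $k\leq1+\log(1/r)$. Since $p>3/\theta$, we obtain \eqref{lower}.
\end{proof}

\subsection{Doubling}

The next lemma completes the proof of Theorem \ref{t:gauge}.

\begin{lemma}[doubling]\label{l:doubling}
If $\kappa_k=1$ for all $k$, then $\mu$ is doubling with constant $6^qD_\nu\Lambda^2$, where $\Lambda:=C_0^2b^{2q}$.
\end{lemma}

\begin{proof}
Every factor satisfies $b^{-q}\leq\lambda(R)\leq1/u(R)\leq C_0^2b^q$, so the ratio of any two factors is at most $\Lambda$. Moreover, a cube in the collar of its parent has factor $1$, whether the parent is heavy or light.

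Let $x\in\XX$ and $r>0$, and let $k\geq0$ be least with $b^{-k}\leq r/2$. Suppose that $Q,Q'\in\Delta_k$, where $\overline Q$ meets $B(x,2r)$ and $Q'$ meets $B(x,r/2)$. We claim that
\begin{equation}\label{neighbors}
 \rho(Q)\leq\Lambda^2\rho(Q').
\end{equation}
If $k=0$, both densities are $1$. If $k\geq1$, then $\dist(Q,Q')\leq5r/2<5b^{1-k}$. Let $Q_j$ and $Q_j'$ be the cubes in $\Delta_j$ containing $Q$ and $Q'$, so that $\rho(Q)=\prod_{j=1}^k\lambda(Q_j)$, and likewise for $Q'$. Suppose that $1\leq j<k$ and $Q_{j-1}\neq Q'_{j-1}$. Since these two cubes are disjoint and open, $Q'\subset\XX\setminus\overline{Q_{j-1}}$, and so
\[
 \dist(Q_j,\XX\setminus\overline{Q_{j-1}})\leq\dist(Q,Q')\leq5b^{-j}.
\]
Thus, $Q_j\in\Collar(Q_{j-1})$ and $\lambda(Q_j)=1$. By symmetry, $\lambda(Q_j')=1$. It follows that $\lambda(Q_j)$ and $\lambda(Q_j')$ can differ for only two indices: $j=k$, and the first $j$ with $Q_j\neq Q_j'$. This proves \eqref{neighbors}.

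The cubes $Q$ as above lie in $B(x,3r)$. The cubes $Q'$ cover $\nu$-almost all of $B(x,r/2)$, and their closures lie in $B(x,r)$. Let $\rho_0$ be the least density among the finitely many cubes $Q'$. By \eqref{sandwich}, \eqref{neighbors}, and \eqref{nu-doubling},
\[
 \mu(B(x,2r))\leq\Lambda^2\rho_0\,\nu(B(x,3r))\leq6^qD_\nu\Lambda^2\rho_0\,\nu(B(x,r/2))\leq6^qD_\nu\Lambda^2\mu(B(x,r)).\qedhere
\]
\end{proof}

\section{Prescribed dimensions}\label{s:dim}

It remains to choose the gauge, which we write as $\phi(e^{-t})=e^{-h(t)}$. The slope of $h$ will alternate between $s_H$ and $s_P$, with a slowly fading pull toward a number strictly between $m-1$ and $m$. This one correction takes care of every endpoint.

\begin{lemma}[choice of gauge]\label{l:profile}
Let $m$, $q$, $s_H$, and $s_P$ be as in Theorem \ref{t:main}. There is a strictly increasing Lipschitz function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$ and $s_H/2\leq h'\leq q$ almost everywhere such that
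\begin{gather}
 \liminf_{t\to\infty}\frac{h(t)}t=s_H,\qquad\limsup_{t\to\infty}\frac{h(t)}t=s_P,\label{h-dim}\\
 \limsup_{t\to\infty}\big(h(t)-(m-1)t\big)=\infty,\label{h-low}\\
 \liminf_{t\to\infty}\frac{mt-h(t)}{\sqrt t}>0.\label{h-high}
\end{gather}
\end{lemma}

\begin{proof}
Put $a:=\frac12(m-1+\min\{m,q\})$. Then $m-1<a<\min\{m,q\}$ and $a\geq s_H/2$. Put $t_0:=0$ and $t_j:=2^{3^j}$ for $j\geq1$, so that $t_{j-1}\leq t_j^{1/3}$. On $[t_{j-1},t_j)$, let $\sigma:=s_H$ if $j$ is odd and $\sigma:=s_P$ if $j$ is even. Define
\[
 h(t):=\int_0^t\left(\sigma(v)+\frac{a-\sigma(v)}{\sqrt{1+v}}\right)dv.
\]
The integrand is a convex combination of $\sigma(v)$ and $a$, with positive weight on $a$. Hence it is positive and lies in $[s_H/2,q]$.

We have $h(t)=\int_0^t\sigma+O(\sqrt t)$. The average of $\sigma$ over $[0,t]$ lies in $[s_H,s_P]$. Since $t_{j-1}/t_j\to0$, this average tends to $s_H$ along the points $t_j$ with $j$ odd and to $s_P$ along those with $j$ even. This gives \eqref{h-dim}.

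If $j$ is even, then $\sigma\geq m-1$ on $[t_{j-1},t_j)$, and the integrand there is at least $m-1+(a-m+1)/\sqrt{1+v}$. Thus,
\[
 h(t_j)-(m-1)t_j\geq2(a-m+1)\left(\sqrt{1+t_j}-\sqrt{1+t_{j-1}}\right)-(m-1)t_{j-1}.
\]
The right side tends to infinity because $t_{j-1}\leq t_j^{1/3}$, which gives \eqref{h-low}.

Finally, $\sigma\leq m$ everywhere, so the integrand is at most $m-(m-a)/\sqrt{1+v}$. Integrating gives \eqref{h-high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $h$ be given by Lemma \ref{l:profile}. Write $t=\log(1/r)$ and put $\phi(r):=e^{-h(t)}$. Then $\phi$ is strictly increasing, $\phi(1)=1$, $r^{-q}\phi(r)$ is nonincreasing, and $r^{-s_H/2}\phi(r)$ is nondecreasing. Let $\mu$ be the measure given by Theorem \ref{t:gauge}, using $s=s_H/2$ when $s_H>0$. Properties (1) and (5) are immediate.

By \eqref{upper} and \eqref{lower}, at $\mu$-a.e.~$x$,
\[
 \frac{\log\mu(B(x,r))}{\log r}=\frac{h(t)+O(\log t)}t\quad\text{as }r\downarrow0.
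\]
Thus, (2) follows from \eqref{h-dim}.

To prove (3), we may assume that $E\subset\RR^{m-1}$ is bounded. Since $f$ is Lipschitz, there is $C'$ such that for all $0<r\leq1$, at most $C'r^{-(m-1)}$ balls of radius $r$ suffice to cover $f(E)$. This includes the case $m=1$, in which $f(E)$ is at most one point. By \eqref{upper},
\[
 \mu(f(E))\leq CC'\,e^{(m-1)t-h(t)}\quad\text{for all }t\geq0.
\]
By \eqref{h-low}, the infimum of the right side is $0$.

Finally, by \eqref{lower} and \eqref{h-high}, at $\mu$-a.e.~$x$ and for all small $r$,
\[
 \frac{\mu(B(x,r))}{r^m\log^{2m+2}(1/r)}\geq\frac{e^{mt-h(t)}}{t^{p+2m+2}}\geq1.
\]
Theorem \ref{t:rect} now gives (4).
\end{proof}

\end{document}
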